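\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\proc}[1]{\textnormal{\scshape#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rt}{\mathrm{root}}

\title{Roots Are Still Hard to Find:\\ A Counting Proof of the Connectivity Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
P\v{a}tra\c{s}cu and Thorup proved that incremental connectivity with
worst-case insertion time $o(\lg n/\lg\lg n)$ requires query time
$n^{1-o(1)}$. They proved the same query bound for fully dynamic connectivity
with amortized update time $o(\lg n)$.

We give a short, elementary proof of both theorems. The hard instances are
arranged so that a batch of operations is an exact equality test for the
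updates of an earlier interval. One counting lemma, proved by coloring the
memory cells at random, then yields both bounds. The proof uses no
communication protocols, no hashing structures and no entropy estimates.
\end{abstract}

\section{Introduction}

Graph connectivity has a sharp threshold: if updates are made slightly too
fast, queries need almost linear time. This was discovered by
P\v{a}tra\c{s}cu and Thorup~\cite{PT11}. We show that it follows from a direct
count of the inputs that a few memory cells can tell apart.

\subsection{Our Results}

In \emph{incremental connectivity}, a graph on $n$ vertices starts empty and
undergoes edge insertions. A query asks whether two given vertices are
connected. \emph{Fully dynamic connectivity} also allows edge deletions. Write
$t_u$ for the update time and $t_q$ for the query time. We reprove the two
threshold theorems of~\cite{PT11}, in the cell-probe model with cells of
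$O(\lg n)$ bits.

\begin{theorem}\label{thm:inc}
For incremental connectivity with worst-case time bounds,
$t_u=o(\lg n/\lg\lg n)$ implies $t_q\ge n^{1-o(1)}$.
\end{theorem}

The proof also covers Las Vegas structures whose bounds hold in expectation
for each operation. The theorem carries over to link--find, since two finds
answer a connectivity query.

\begin{theorem}\label{thm:full}
For fully dynamic connectivity, $t_u=o(\lg n)$ implies $t_q\ge n^{1-o(1)}$,
even if both bounds are amortized and the structure is Las Vegas randomized.
\end{theorem}

\paragraph{What becomes simpler.}
The original proof of Theorem~\ref{thm:inc} checks the colors of random
vertices in a random forest. A coupon-collector bound, followed by
conditioning, shows that enough checks reach half of a level of the forest.
An estimate for balanced colorings shows that the colors reached have high
entropy. This gives a communication lower bound, which is compared with a
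protocol built from a Bloom filter. Theorem~\ref{thm:full} takes a second,
nondeterministic protocol, built from a retrieval dictionary.

We bundle the vertices into the nodes of one fixed tree, and label its edges
by elements of a group in which products can be tested \emph{exactly}. One
test below each node of a level then checks the whole level, and any two
labelings of the level are told apart. So there is no coverage or entropy to
estimate. Both protocols, and the communication lower bounds, are replaced by
Lemma~\ref{lem:count}. No outside result is used.

\subsection{Lower Bounds}

Fredman and Saks~\cite{FS89} introduced epochs of geometrically decreasing
size, and used them to prove a lower bound for union--find. We build our tree
bottom-up in epochs as they do.

P\v{a}tra\c{s}cu and Demaine~\cite{PD06} proved an $\Omega(\lg n)$ bound for
fully dynamic connectivity. From them come the representation of permutations
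by matchings, the use of queries that only verify a product, the bit-reversal
order, and the charging of probes to a binary tree over time. They also had
the idea of separating the cells written in one interval from those read in
the next.

The closest work is of course~\cite{PT11}, whose outline we keep. In
particular, we take from it the test that links many vertices to a few special
ones before querying, and the idea of running many tests from the same memory
state. Up to constants, the bound in Lemma~\ref{lem:count} is what their
nondeterministic simulation gives on a fooling set; our contribution there is
the direct proof. Its random two-coloring is a standard device for set-pair
inequalities, such as Tuza's~\cite{Tuza87}.

Yu~\cite{Yu16} obtained related thresholds under bounded error, using parallel
copies of a problem and a new communication model. Natarajan Ramamoorthy and
Rao~\cite{RR17} gave an earlier simplified proof of Theorem~\ref{thm:inc} for
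zero-error structures, in the form $t_q=\Omega(\delta n^{1-2\delta})$ for every
$\delta>0$. We know their report only from its abstract, which does not list
Theorem~\ref{thm:full}. The step-by-step comparison above is therefore
with~\cite{PT11}, and some of our shortcuts may overlap with theirs.

\section{Counting and Testing}

The memory has $2^w$ cells of $w$ bits, and we may assume $w\ge\lg n$, so
$w=\Theta(\lg n)$. A probe reads a cell and may overwrite it. Computation is
free, but only the memory survives from one operation to the next. For a Las
Vegas structure, we toss in advance the coins for every position in the
operation sequence. Once they are fixed, the structure is deterministic and
correct. Expected costs include the average over these coins.

\begin{lemma}\label{lem:count}
Fix an initial memory state and a finite set $X$. For each $x\in X$, let $A_x$
and $B_x$ be deterministic cell-probe procedures. Suppose that when we run
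$A_y$ from the initial state and then run $B_x$, the latter accepts if and only
if $x=y$. Let $P_x$ and $Q_x$ be the sets of cells probed by $A_x$ and $B_x$ in
the run with $y=x$. Then, for uniform $x\in X$,
\[
  \lg|X| \;\le\; 2+\E\big[\,|P_x\cup Q_x|+2w\,|P_x\cap Q_x|\,\big].
\]
\end{lemma}

\begin{proof}
Let $I_x$ be the set of pairs (address, content after $A_x$) of the cells in
$P_x\cap Q_x$. Color every cell red or blue by an independent fair coin. Call
$x$ \emph{lucky} if $P_x$ is all red and $Q_x\setminus P_x$ is all blue. This
has probability $2^{-|P_x\cup Q_x|}$.

Suppose $x$ and $y$ are lucky and $I_x=I_y$. A blue cell of $Q_x$ is probed by
neither $A_x$ nor $A_y$. A red cell of $Q_x$ is listed in $I_x=I_y$. So $A_x$
and $A_y$ leave the same contents in all of $Q_x$. Hence $B_x$ accepts after
$A_y$, and $x=y$.

The lucky inputs thus have distinct sets $I_x$. There are $4^w$ possible
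pairs, so for every coloring, summing over all sets $I$ of pairs gives
\[
  \sum_{x\text{ lucky}}4^{-w|I_x|}\;\le\;\sum_I 4^{-w|I|}
  \;=\;(1+4^{-w})^{4^w}\;<\;4 .
\]
Put $\ell(x)=|P_x\cup Q_x|+2w|P_x\cap Q_x|$. Averaging over colorings gives
$\sum_x2^{-\ell(x)}<4$. By convexity, this sum is at least
$|X|\,2^{-\E[\ell(x)]}$.
\end{proof}

\paragraph{An exact test.}
Fix a constant $0<\eps<1/3$. From now on $n$ is large, and hidden constants
may depend on $\eps$. Let $C=\lfloor n^\eps\rfloor$ and
$K=\lfloor n/C^2\rfloor$. Let $G$ be the group of $K$-tuples
$g=(g_1,\dots,g_K)$ of permutations of $[C]$. Then
$\lg|G|=K\lg(C!)=\Omega(KC\lg n)$.

Take a rooted tree with at most $C$ \emph{nodes}. Each non-root node $v$ owns
$KC$ \emph{vertices} of the graph, named $(v,k,c)$ for $k\in[K]$ and $c\in[C]$.
The root owns just $C$ vertices, the \emph{terminals}, and $(\rt,k,c)$ means
terminal $c$ for every $k$. This uses at most $KC^2\le n$ vertices. We need two
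batches of operations:
\begin{description}
\item[$\proc{Join}(u,v,g)$:] For all $k$ and $c$, insert an edge from
  $(u,k,c)$ to $(v,k,g_k(c))$.
\item[$\proc{Test}(v,g)$:] Run $\proc{Join}(v,\rt,g)$, then query all pairs of
  terminals. The test \emph{passes} if no pair is connected. (We only test
  nodes of depth at least two, so no edge is duplicated.)
\end{description}

To \emph{attach} $v$ with \emph{label} $x_v\in G$ is to run
$\proc{Join}(v,\mathrm{parent}(v),x_v)$. Let $\pi(v)$ be the product of the
labels on the path from the root to $v$. When all non-root nodes are attached,
the terminals lie in distinct components, and $(v,k,c)$ is connected to
terminal $\pi(v)_k(c)$. If $g=\pi(v)$, the edges of $\proc{Test}(v,g)$ stay
inside components. Otherwise, one of them connects two terminals. Thus
\begin{equation}\label{eq:test}
  \proc{Test}(v,g)\text{ passes if and only if }g=\pi(v).
\end{equation}

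Each batch costs at most $T=KC\,t_u+C^2t_q$. In both settings we will prove
\begin{equation}\label{eq:goal}
  T=\Omega\Big(\frac{L\lg|G|}{w}\Big),
\end{equation}
with $L=\Theta(\lg n/\lg\lg n)$ for Theorem~\ref{thm:inc} and
$L=\Theta(\lg n)$ for Theorem~\ref{thm:full}. This suffices. Dividing
\eqref{eq:goal} by $KC$ gives $t_u+(C/K)\,t_q=\Omega(L)$. So $t_u=o(L)$ forces
$t_q=\Omega(LK/C)$, which exceeds $n^{1-3\eps}$ for large $n$. As $\eps$ is
arbitrary, $t_q\ge n^{1-o(1)}$.

\section{Lower Bound for Incremental Connectivity}

Let $L=\lfloor\log_w(C/2)\rfloor=\Theta(\lg n/\lg\lg n)$, so $2\le L\le w$. We
use the complete $w$-ary tree of height $L$, which has at most $2w^L\le C$
nodes. For $i=L,\dots,1$ in this order, \emph{epoch $i$} attaches the $w^i$
nodes of depth $i$, with independent uniform labels. Then we run
$\proc{Test}(v,\pi(v))$ at a uniformly random leaf $v$.

A cell \emph{belongs} to the last epoch that probes it. Let $h_i$ be the
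expected number of cells that belong to epoch $i$ and are probed by the test.

\begin{lemma}\label{lem:inc}
For each epoch $i$, we have $\lg|G|\le 2+7T+2w\,h_i$.
\end{lemma}

The theorem follows at once. A cell belongs to at most one epoch, so
$\sum_ih_i\le T$. Summing the lemma over the epochs gives
$L\lg|G|\le2L+7LT+2wT\le 2L+9wT$. This is \eqref{eq:goal}, and proves
Theorem~\ref{thm:inc}.

\paragraph{Proof of Lemma~\ref{lem:inc}.}
Below each node $u$ of depth $i$, choose a uniformly random leaf $v_u$. Fix
these leaves, the coins, and the labels outside epoch $i$. The labels $x=(x_u)$
of epoch $i$ remain uniform in $X=G^{w^i}$, and $\pi(v_u)=a_ux_ub_u$ for fixed
$a_u,b_u\in G$.

Start from the memory state just before epoch $i$. Let $A_x$ run epoch $i$
with labels $x$. Let $B_x$ run epochs $i-1,\dots,1$, and then run
$\proc{Test}(v_u,a_ux_ub_u)$ for every $u$, accepting if all tests pass. After
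each test, $B_x$ restores the cells that the test overwrote. This touches no
new cells, and makes each test a direct continuation of epoch~$1$. By
\eqref{eq:test}, after $A_y$ the test at $v_u$ passes exactly when $x_u=y_u$.
So Lemma~\ref{lem:count} applies.

Now average over everything we fixed. Epoch $i$ has $w^i$ joins, the later
epochs have at most $2w^{i-1}\le w^i$ joins in total, and there are $w^i$
tests. Hence
\[
  \E|P_x\cup Q_x|\le 3w^iT .
\]
A cell of $P_x\cap Q_x$ is either probed by a later epoch, or belongs to epoch
$i$ and is probed by one of the tests. For uniform $u$, the leaf $v_u$ is
uniform among all leaves, so
\[
  \E|P_x\cap Q_x|\le 2w^{i-1}T+w^ih_i .
\]
Lemma~\ref{lem:count} gives $w^i\lg|G|\le2+7w^iT+2w^{i+1}h_i$, and we divide
by $w^i$. \qed

\section{Lower Bound for Dynamic Connectivity}

Here the time bounds mean that any $a$ updates and $b$ queries, starting from
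the empty graph, take at most $a\,t_u+b\,t_q$ probes in expectation.

Let $L=\lfloor\lg(C-2)\rfloor=\Theta(\lg n)$ and $m=2^L$, so $L\le w$. Our tree
is the path $\rt,0,1,\dots,m$. We first attach every node with the identity
label. For $1\le j\le m$, \emph{step $j$} deletes the edges attaching $j$ to
its parent, and reattaches $j$ with an independent uniform label $x_j$. It
then runs $\proc{Test}(j,\pi(j))$ and deletes the edges that the test inserted.

The steps are executed in bit-reversal order, which we describe recursively.
A \emph{call} on a single node executes its step. A call on nodes
$j_1<\dots<j_{2s}$ makes a first subcall on $j_1,j_3,\dots,j_{2s-1}$ and then
a second subcall on $j_2,j_4,\dots,j_{2s}$. We make one call on $1,\dots,m$.
The total number $S$ of probes satisfies $\E[S]\le(m+1)T+4mT\le6mT$.

\begin{lemma}\label{lem:full}
Consider a call on $2s$ nodes, and let $P$ and $Q$ be the sets of cells probed
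by its first and second subcall. Then
$s\lg|G|\le2+\E\big[\,|P\cup Q|+2w\,|P\cap Q|\,\big]$.
\end{lemma}

To derive the theorem, sum over the $m-1$ calls that have subcalls. They form
$L$ levels, so $\sum s=Lm/2$ and $\sum|P\cup Q|\le LS$. Charge each cell of
$P\cap Q$ to its first probe in the second subcall. The previous probe to that
cell lies in the first subcall, so the call is the smallest one containing
both probes. No probe is therefore charged twice, and $\sum|P\cap Q|\le S$.
Altogether,
\[
  \tfrac12Lm\lg|G|\;\le\;2m+(L+2w)\,\E[S]\;\le\;2m+18wmT .
\]
This is \eqref{eq:goal}, and proves Theorem~\ref{thm:full}.

\paragraph{Proof of Lemma~\ref{lem:full}.}
Fix the coins and all labels except $x=(x_{j_1},x_{j_3},\dots,x_{j_{2s-1}})$,
which is uniform in $X=G^s$. This fixes the memory state before the call. Let
$A_x$ and $B_x$ execute the operations of the two subcalls for these labels,
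and let $B_x$ accept if all its tests pass. It is legal to run $B_x$ after any
$A_y$, because the edges it inserts and deletes do not include any that attach
$j_1,j_3,\dots,j_{2s-1}$.

If $y=x$, all tests pass. Otherwise, let $j_r$ be the smallest node at which
$x$ and $y$ differ, and consider the test that $B_x$ makes at $j_{r+1}$. It
proposes the product that is correct for $x$. The true product differs from it
in exactly one factor, the label of $j_r$, so the test fails by
\eqref{eq:test}. Thus Lemma~\ref{lem:count} applies, and we average over the
fixed choices. \qed

\end{document}
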